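# Frank-Wolfe for Saddle Point Problems: Linear Convergence under Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Gidel, Jebara and Lacoste-Julien proved that saddle point Frank-Wolfe methods converge linearly on strongly convex-concave problems whose variables are weakly coupled. They conjectured that the restriction on the coupling is unnecessary. We settle this conjecture. It holds for the plain method when the saddle point is interior. Over polytopes it fails for the away-step method, which can cycle with arbitrarily small steps, but it holds for the pairwise method. Our rates are explicit and dimension-free. Up to logarithms, the iteration count grows with the diameter-to-width ratio of the domain to the power $\pi/\arcsin(\mu/L)$. In the interior case, this exponent is optimal for step sizes proportional to the gap. The same argument gives dimension-free sublinear rates on arbitrary compact convex sets, even without strong convex-concavity.

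## 1 Introduction

Frank-Wolfe (FW) methods access a constraint set only through a linear minimization oracle (LMO). Gidel et al. (2017) studied three such methods, SP-FW, SP-AFW (away steps) and SP-PFW (pairwise steps), for the problem
$$\min_{x\in\mathcal X}\max_{y\in\mathcal Y}\mathcal L(x,y),\tag{1}$$
where $\mathcal L$ is smooth and convex-concave and $\mathcal X,\mathcal Y$ are compact and convex.

Their main theorem concerns strongly convex-concave objectives. It gives a linear rate for SP-FW when the saddle point is interior, and for SP-AFW over polytopes, provided that a constant $\nu$ is positive. This condition limits the coupling between $x$ and $y$. Their paper ends by conjecturing that the linear rate holds without it in both cases.

**An example.** Consider a regularized game
$$\mathcal L(x,y)=\tfrac\mu2\|x\|^2+x^\top My-\tfrac\mu2\|y\|^2\tag{2}$$
over sets of diameter $D$ and width $\delta$. The condition $\nu>0$ requires $\|M\|=O(\mu\delta/D)$, so the regularizer must dominate the game. Our results allow every $M$ and every $\mu>0$.

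**Related work.** Hammond (1984) conjectured that FW with harmonic steps converges for strongly monotone variational inequalities over polytopes. Hough (2026) proved convergence for monotone $C^1$ operators on compact convex sets. He gave rates on strongly convex sets and left the general rate open.

The closest results are due to Harks (2026a,b). For FW over a polytope with a strongly monotone $C^1$ operator (a local condition suffices), he proves a last-iterate $O(1/t)$ rate with no restriction on the coupling. His constant depends on the instance and is not explicit. He also shows that no prescribed vanishing step size schedule does better. For bilinear games, Abernethy et al. (2026) show that fictitious play, which is SP-FW with step $1/(t+1)$, can have an arbitrarily slow polynomial rate.

Other approaches change the algorithm. They use inner loops that approximate proximal steps (He and Harchaoui, 2015; Chen et al., 2020; Rahimi Baghbadorani et al., 2025) or a smoothed oracle (Chen and Mazumdar, 2024). We know of no earlier linear rate for the three original methods under arbitrary coupling on general sets or polytopes.

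**Contributions.** After fixing notation in §2, we prove in §3 that SP-FW (interior saddle point) and SP-PFW (polytopes) converge linearly for every strongly convex-concave objective. In §4 we show that SP-AFW does not. In §5 we show that the exponent in our rate for SP-FW is optimal. In §6 we give rates for SP-FW on arbitrary compact convex sets, which answers the question left open by Hough. Complete proofs are in the appendix.

## 2 Saddle point Frank-Wolfe methods

**Assumptions.** Let $\mathcal Z=\mathcal X\times\mathcal Y$ have Euclidean diameter at most $D$, and put $F=(\nabla_x\mathcal L,-\nabla_y\mathcal L)$. We assume that, for all $z,z'\in\mathcal Z$,
$$\|F(z)-F(z')\|\le L\|z-z'\|,\qquad \langle F(z)-F(z'),z-z'\rangle\ge\mu\|z-z'\|^2.\tag{3}$$
A $(\mu_{\mathcal X},\mu_{\mathcal Y})$-strongly convex-concave objective satisfies the second inequality with $\mu=\min\{\mu_{\mathcal X},\mu_{\mathcal Y}\}$. We take $0<\mu<L$, except in Theorem 4(b). The saddle point $z^*$ satisfies $\langle F(z^*),z-z^*\rangle\ge0$ on $\mathcal Z$. Our upper bounds use nothing else about $F$, so they also hold for variational inequalities.

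**The algorithms.** Each method computes $s_t\in\arg\min_{s\in\mathcal Z}\langle F(z_t),s\rangle$ and sets $z_{t+1}=z_t+\gamma_td_t$ with $0\le\gamma_t\le\gamma_{\max}$.

- **SP-FW** starts anywhere in $\mathcal Z$ and uses $d_t=s_t-z_t$ and $\gamma_{\max}=1$.

The other two methods assume $\mathcal X=\operatorname{conv}\mathcal A$ and $\mathcal Y=\operatorname{conv}\mathcal B$ for finite sets of atoms, and the LMO returns atoms. They start at a pair of atoms and store $x_t$ and $y_t$ as separate convex combinations with weights $\alpha$. An atom is *active* if its weight is positive. Let $v_t=(v_x,v_y)$ maximize $\langle F(z_t),\cdot\rangle$ over pairs of active atoms.

- **SP-PFW** moves weight from $v_t$ to $s_t$. It uses $d_t=s_t-v_t$ and $\gamma_{\max}=\min\{\alpha_{v_x},\alpha_{v_y}\}$.
- **SP-AFW** takes the SP-FW direction unless $z_t-v_t$ has a larger inner product with $-F(z_t)$. In that case it uses $d_t=z_t-v_t$ and $\gamma_{\max}=\min_{v\in\{v_x,v_y\}}\alpha_v/(1-\alpha_v)$.

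**The error and the gaps.** Define
$$h_t=\max_y\mathcal L(x_t,y)-\min_x\mathcal L(x,y_t),\quad g_t^{\rm FW}=\langle F(z_t),z_t-s_t\rangle,\quad g_t^{\rm PFW}=\langle F(z_t),v_t-s_t\rangle .$$
Convex-concavity gives $h_t\le g_t^{\rm FW}\le g_t^{\rm PFW}$. We write $g_t$ for $g_t^{\rm FW}$ in SP-FW and for $g_t^{\rm PFW}$ in SP-PFW, so that $g_t=-\langle F(z_t),d_t\rangle$ in both. The methods stop if $g_t=0$.

**The difficulty.** In continuous time the FW gap decreases (Hofbauer and Sorin, 2006; Hough, 2026). In discrete time it can rise by an amount of order $LD^2\gamma_t$ when the oracle changes its answer. This is first order in $\gamma_t$, so shrinking the step does not restore a one-step descent inequality for the gap. We instead compare each iterate with all later ones.

## 3 Linear convergence for strongly convex-concave functions

**Widths.** We consider two situations.

- **(I)** $\mathcal Z$ contains the ball of radius $\delta$ around $z^*$ in its affine hull. The algorithm is SP-FW.
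- **(P)** $\mathcal X$ and $\mathcal Y$ are polytopes, and $\mathcal A$ and $\mathcal B$ have pyramidal width at least $\delta$. The algorithm is SP-PFW.

We use the pyramidal width of Lacoste-Julien and Jaggi (2015) in the equivalent form of Peña and Rodríguez (2019). For $\mathcal A$, it is the minimum of $\operatorname{dist}(\Phi,\operatorname{conv}(\mathcal A\setminus\Phi))$ over nonempty proper faces $\Phi$ of $\operatorname{conv}\mathcal A$.

**Constants.** Put
$$\kappa=\frac L\mu,\qquad Q=\frac{LD^2}{\mu\delta^2},\qquad \theta_*=\frac2\pi\arcsin\frac\mu L .$$
For $0<\theta<\theta_*$, put
$$\beta=\sin\frac{\pi(\theta_*-\theta)}2,\qquad N_\theta=\Big(\frac{100\kappa Q}{\beta}\Big)^{1/\theta},\qquad c_\theta=\frac{5\kappa}{\mu\delta^2N_\theta}.$$
Let $\lfloor u\rfloor_2$ denote the largest of $1,\frac12,\frac14,\dots$ that is at most $u$.

**Theorem 1.** *Assume (3) and either (I) or (P). Fix $\theta\in(0,\theta_*)$.*

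*(a) Let $0<c\le c_\theta$. In case (I), take $\gamma_t=cg_t$. In case (P), start from the LMO answer to $F(z')$ for any $z'\in\mathcal Z$, and take $\gamma_t=\lfloor c\min_{j\le t}g_j\rfloor_2$. These steps are feasible, and for all $t$,*
$$h_t\le g_t\le6\kappa Q\,g_0\,e^{-\rho t},\qquad \rho=\frac{\beta c\mu\delta^2}{150\kappa}.\tag{4}$$
*For $c=c_\theta$ the rate is $\rho=\beta/(30N_\theta)$. More generally, for any start and any feasible steps $\gamma_t\le cg_t$, the bound holds with $e^{-\rho k(t)}$ in place of $e^{-\rho t}$. Here $k(t)$ counts the indices $j<t$ with $\gamma_j\ge\frac c2\min_{i\le j}g_i$.*

*(b) The steps $\gamma_t=\frac2{t+2}$ in case (I), and $\gamma_t=\lfloor\frac2{t+2}\rfloor_2$ in case (P), are feasible and give $\limsup_t t\,g_t\le11\kappa Q/c_\theta$.*

Both parts concern the last iterate, and neither restricts the coupling. The general form of (a) covers the rule $\min\{\gamma_{\max},cg_t\}$ of Gidel et al. The rounding to powers of two, borrowed from Garber and Meshi (2016), ensures that pairwise steps are never truncated. When $\nu>0$, the constants of Gidel et al. can be better than ours. Part (b) overlaps with Harks (2026b) for interior solutions of polytopes, and does not cover his result for SP-FW at boundary solutions.

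To optimize (4), choose $1/\theta=1/\theta_*+1/\log(eQ)$. Then $\beta\ge\theta_*-\theta\ge\theta_*^2/(2\log eQ)$. For fixed $\kappa$ and $c=c_\theta$, this gives
$$1/\rho=O\big(Q^{1/\theta_*}(\log eQ)^{1+1/\theta_*}\big).\tag{5}$$

**Proof sketch.** Interpolate the iterates by a path $z(\tau)$ on which step $t$ lasts for time $\gamma_t$. For both algorithms, no average of future directions is better than $d_t$ for the linear function $\langle F(z_t),\cdot\rangle$. Integrating this fact over all time lags bounds
$$B=\iint_{\sigma<\tau}\theta(\tau-\sigma)^{\theta-1}\big\langle(F\circ z)'(\sigma),z'(\tau)\big\rangle\,d\sigma\,d\tau$$
from above by a weighted decrease of the gap plus $2LD^2\sum\gamma_t^{1+\theta}$. This error is of higher order in the step size.

The kernel shifts the phase of every frequency by $\pi\theta/2$. Condition (3) tolerates any shift below $\arcsin(\mu/L)$, so $B$ dominates a fractional Sobolev energy of the path. Finally, the width $\delta$ forces this energy to be large unless the gap has dropped.

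Weighting time lags to control a phase is the idea behind the stability multipliers of O'Shea (1967) and Zames and Falb (1968).

## 4 SP-AFW can cycle

Away steps cannot replace pairwise steps in Theorem 1. Let $\Delta_9$ be the probability simplex in $\mathbb R^9$.

**Theorem 2.** *There are a skew-symmetric $M\in\mathbb R^{9\times9}$ and constants $\mu,\bar\gamma>0$ with the following property. Run SP-AFW on (2) over $\Delta_9\times\Delta_9$ from $(e_1,e_1)$, breaking ties in the same way in both blocks. For every sequence of feasible steps $\gamma_t\le\bar\gamma$, we have $g_t^{\rm FW}\ge14$ for all $t$.*

*Moreover, there are values of $(\mu,L,D,\delta)$ for which no $c>0$ makes SP-AFW with $\gamma_t=\min\{\gamma_{\max},c\,g_t^{\rm PFW}\}$ converge on all polytope instances with these parameters.*

In the example, FW steps add three atoms to a vertex, and away steps then remove all atoms but the newest. The algorithm arrives at a vertex equivalent to the one it left. This refutes the polytope half of the conjecture for the algorithm to which the theorem of Gidel et al. applies.

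## 5 The exponent is optimal

For convex minimization, FW needs $O(Q)$ iterations per halving of the error in case (I). The larger power in (5) is not an artifact of our proof.

**Theorem 3.** *For every $\kappa>1$ there is $C_\kappa>1$ with the following property. Let $\mu,L,D,\delta$ satisfy $L=\kappa\mu$ and $Q\ge C_\kappa$, and let $c>0$. There are a quadratic instance of (I) with these parameters and a starting point such that SP-FW with $\gamma_t=\min\{1,cg_t\}$ satisfies*
$$g_t\ge\tfrac12g_0\big(1-C_\kappa Q^{-1/\theta_*}\big)^t\qquad\text{for all }t.$$

Small $c$ is slow on a trivial instance. For larger $c$ we construct a periodic orbit from roots of unity. Related constructions appear in control (Seiler and Carrasco, 2021) and for the heavy-ball method (Goujaud et al., 2023).

By (5) and Theorem 3, the best gap-proportional rule has worst-case time constant $(D/\delta)^{\pi/\arcsin(\mu/L)}$, up to logarithms and factors depending only on $\kappa$.

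## 6 SP-FW on arbitrary convex sets

We now make no assumption on the shape of $\mathcal Z$ or the position of $z^*$.

**Theorem 4.** *Run SP-FW on any compact convex $\mathcal Z$ under (3).*

*(a) If $\mu>0$, then for all step sizes and all $a\le b$,*
$$\theta_*\sum_{a\le t<b}\gamma_tg_t\le g_a+2LD^2\sum_{a\le t<b}\gamma_t^{1+\theta_*}.\tag{6}$$
*For $\gamma_t=\frac2{t+2}$ and $t\ge1$, this gives $\min_{k\le t}g_k\le96LD^2\theta_*^{-2}\,t^{-\theta_*}$.*

*(b) If $\mu=0$ and $\gamma_t$ is $\frac1{t+1}$ or $\frac2{t+2}$, then $\min_{k\le t}g_k\le CLD^2/\log t$ for $t\ge2$, where $C$ is an absolute constant.*

The exponent $1+\theta_*$ in (6) cannot be increased (see the end of Appendix D). Part (b) includes fictitious play, for which Abernethy et al. (2026) rule out any polynomial rate valid in all dimensions.

**Conclusion.** The coupling condition can be removed for SP-FW and SP-PFW, but not for SP-AFW. Our lower bound concerns SP-FW with gap-proportional steps, and says nothing about LMO methods with inner loops. We do not know whether another adaptive step size improves the exponent, or whether the exponent is optimal in case (P).

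## Appendix

**Outline.** Appendix A collects elementary facts about the iterates. Appendix B proves the energy estimates and Theorem 1. Appendices C, D and E prove Theorems 2, 3 and 4.

## A Properties of the iterates

In Appendices A and B the algorithm is SP-FW or SP-PFW. Take any block of consecutive steps and renumber them $0,\dots,b-1$. Put
$$\tau_t=\sum_{j<t}\gamma_j,\qquad T=\tau_b,\qquad S=\sum_{t<b}\gamma_tg_t .$$
For $\tau\in[\tau_t,\tau_{t+1})$, set $z(\tau)=z_t+(\tau-\tau_t)d_t$ and $g(\tau)=g_t$. Extend $z$ by $z_0$ for $\tau\le0$ and by $z_b$ for $\tau\ge T$. The derivatives $p=z'$ and $q=(F\circ z)'$ exist almost everywhere and vanish outside $[0,T]$. They satisfy $\|p\|\le D$ and $\|q\|\le LD$.

**Lemma 5.**

*(i) For $u\ge0$, we have $\langle F(z_t),z_t-z(\tau_t+u)\rangle\le g_t\,(u-\psi_t(u))$ with $\psi_t(u)=(u-(T-\tau_t))_+$. For SP-FW we may also take $\psi_t(u)=(u-1)_+$. If all SP-FW steps are at most $\eta$, we may also take $\psi_t(u)=\int_0^\infty e^{-y}(u-\eta-y)_+\,dy$.*

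*(ii) We have $g_{t+1}\le g_t+LD^2\gamma_t$. For SP-FW, $g_{t+1}\le(1-\gamma_t)g_t+LD^2\gamma_t$.*

*(iii) In cases (I) and (P), $\langle F(z_t),z_t-z^*\rangle\le g_t\|z_t-z^*\|/\delta$.*

*Proof.* (i) For SP-FW, $z(\tau_t+u)=(1-w(u))z_t+w(u)\bar s$ for some $\bar s\in\mathcal Z$, where $w(0)=0$ and $0\le w\le1$. The inner product is thus at most $g_tw(u)$. During step $j$ we have $w'=\prod_{t\le i<j}(1-\gamma_i)\le e^{-(\tau_j-\tau_t)}$, and after time $T$ we have $w'=0$. Hence $w(u)\le\min\{u,T-\tau_t,1\}$, which gives the first two choices. If the steps are at most $\eta$, then $w'(u)\le e^{-(u-\eta)_+}$, and integrating $1-w'$ gives the third.

For SP-PFW, compare the weights of one block at times $\tau_t$ and $\tau_t+u$. The net change moves a mass of at most $\min\{u,T-\tau_t\}$, and it takes this mass from atoms active at step $t$. Each unit of mass lowers $\langle F(z_t),\cdot\rangle$ by at most that block's share of $g_t$. Sum over the two blocks.

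(ii) Replacing $F(z_{t+1})$ by $F(z_t)$ in the definition of $g_{t+1}$ costs at most $LD^2\gamma_t$. For SP-FW, what remains is at most $\langle F(z_t),z_{t+1}-s_t\rangle=(1-\gamma_t)g_t$. For SP-PFW it is at most $g_t$, because each block of $v_{t+1}$ was active at step $t$ or is the corresponding block of $s_t$.

(iii) Assume $z_t\ne z^*$. In case (I), compare $s_t$ with the feasible point $z^*-\delta(z_t-z^*)/\|z_t-z^*\|$.

In case (P) we follow Peña and Rodríguez (2019). Suppose $x_t\neq x^*$, and let $\alpha$ be the weights of $x_t$. Among the weight vectors representing $x^*$, choose $\alpha^*$ to minimize $\|\alpha-\alpha^*\|_1$. Write $\alpha-\alpha^*=w(\pi^+-\pi^-)$, where $\pi^\pm$ are probability vectors with disjoint supports and barycenters $a^\pm$.

Let $\Phi$ be the smallest face containing $a^-$. Suppose an atom in the support of $\pi^+$ lay in $\Phi$. Then $a^-$ would have a representation $\pi'$ giving that atom positive weight. The vector $\alpha^*-w\pi^-+w\pi'$ would represent $x^*$ and be closer to $\alpha$, which is impossible.

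Hence $\|a^+-a^-\|\ge\delta$, and so $w\le\|x_t-x^*\|/\delta$. Since $\pi^+$ is supported on active atoms, $\langle\nabla_x\mathcal L(z_t),x_t-x^*\rangle$ is at most $w$ times the $x$-share of $g_t$. Add the same bound for $y$. ∎

## B Convergence analysis

### B.1 Two bounds on a bilinear form

Let $K(u)$ be either $\theta u^{\theta-1}$ with $0<\theta<1$, or $1/(u+\eta)$ with $\eta>0$. In both cases $K''\ge0$ and
$$K(u)=\int_0^\infty(m-u)_+K''(m)\,dm\qquad(u>0).\tag{7}$$
Define
$$B_K=\iint_{\sigma<\tau}K(\tau-\sigma)\langle q(\sigma),p(\tau)\rangle\,d\sigma\,d\tau,\qquad e_K=2LD^2\sum_{t<b}\int_0^{\gamma_t}(\gamma_t-u)K(u)\,du .$$
For the power kernel, $e_K\le2LD^2\sum_{t<b}\gamma_t^{1+\theta}$.

**Lemma 6 (upper bound).** *For both algorithms,*
$$B_K\le\int_0^T(g_0-g(\sigma))K(T-\sigma)\,d\sigma+e_K.\tag{8}$$
*For SP-FW we also have*
$$B_K\le g_0\int_0^1K-\Lambda S+e_K\tag{9}$$
*with $\Lambda=K(1)$. If all steps are at most $\eta$, then (9) also holds with $\Lambda=e^{-1}\int_\eta^{1+\eta}K$.*

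*Proof.* For $m>0$, put
$$Y_m(\sigma)=\int_\sigma^{\sigma+m}(\sigma+m-\tau)p(\tau)\,d\tau=\int_\sigma^{\sigma+m}(z(\tau)-z(\sigma))\,d\tau .$$
By (7) and Fubini's theorem, $B_K=\int_0^\infty K''(m)\int_0^T\langle q,Y_m\rangle\,d\sigma\,dm$. We have $Y_m(T)=0$ and $Y_m'(\sigma)=z(\sigma+m)-z(\sigma)-mp(\sigma)$. Integration by parts gives
$$\int_0^T\langle q,Y_m\rangle\,d\sigma=-\langle F(z_0),Y_m(0)\rangle-\int_0^T\langle F(z(\sigma)),Y_m'(\sigma)\rangle\,d\sigma .$$

Take $\ell=T$ for (8) and $\ell=1$ for (9). By Lemma 5(i), the first term is at most
$$g_0\int_0^m\min\{\tau,\ell\}\,d\tau=g_0\int_0^\ell(m-u)_+\,du .$$

For the second term, let $\sigma\in(\tau_t,\tau_{t+1})$ and $u=\sigma-\tau_t+m$. Then $Y_m'(\sigma)=z(\tau_t+u)-z_t-ud_t$, so Lemma 5(i) gives
$$-\langle F(z_t),Y_m'(\sigma)\rangle\le-g_t\psi_t(u).$$
We also have $Y_m'(\sigma)=\int_\sigma^{\sigma+m}(p-d_t)$, and this integrand vanishes before $\tau_{t+1}$. Therefore
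$$|\langle F(z(\sigma))-F(z_t),Y_m'(\sigma)\rangle|\le LD(\sigma-\tau_t)\cdot2D\,(m-(\tau_{t+1}-\sigma))_+ .$$

Integrate these three bounds against $K''(m)\,dm$, using (7):
$$B_K\le g_0\int_0^\ell K-\sum_{t<b}g_t\int_{\tau_t}^{\tau_{t+1}}\!\!\int_0^\infty\psi_t(\sigma-\tau_t+m)K''(m)\,dm\,d\sigma+e_K .$$
For the first choice of $\psi_t$, the inner integral equals $K(T-\sigma)$. For the second it is at least $K(1)$. For the third it is at least $\int_0^\infty e^{-y}K(\eta+y)\,dy\ge e^{-1}\int_\eta^{1+\eta}K$. ∎

For a bounded function $f$ supported in $[0,T]$, with Fourier transform $\hat f(\omega)=\int f(\tau)e^{-i\omega\tau}d\tau$, define the energy
$$\mathcal E(f)=\frac1{2\pi}\int_{\mathbb R}|\omega|^{-\theta}\|\hat f(\omega)\|^2d\omega<\infty,\qquad E=\mathcal E(p).$$

**Lemma 7 (lower bound).** *Let $0<\theta\le\theta_*$ and $K(u)=\theta u^{\theta-1}$, with $\beta=0$ if $\theta=\theta_*$. Then*
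$$B_K\ge\tfrac34\beta LE,\tag{10}$$
$$\Big|\iint_{\sigma<\tau}\langle q(\sigma),p(\tau)\rangle\Big|\le2LT^{1-\theta}E,\qquad\|z(T)-z_0\|^2\le4T^{1-\theta}E.\tag{11}$$

*Proof.* Let $f$ be a Lipschitz path whose derivative is supported in $[0,T]$. By Plancherel's theorem,
$$\int_0^\infty\!\!\int_{\mathbb R}\|f(\tau+m)-f(\tau)\|^2m^{\theta-3}\,d\tau\,dm=\mathcal E(f')\int_0^\infty|e^{im}-1|^2m^{\theta-3}dm,$$
and the last integral is finite and positive. Consequently, if $G$ is $\ell$-Lipschitz on $\mathcal Z$, then $\mathcal E((G\circ z)')\le\ell^2E$. In particular, $\mathcal E(q)\le L^2E$.

The kernel $K(u)e^{-\epsilon u}\mathbf 1_{u>0}$ has Fourier transform $\Gamma(1+\theta)(\epsilon+i\omega)^{-\theta}$. Letting $\epsilon\to0$ and using dominated convergence,
$$\frac{B_K}{\Gamma(1+\theta)}=\frac1{2\pi}\operatorname{Re}\int(i\omega)^{-\theta}\,\hat q(\omega)\cdot\overline{\hat p(\omega)}\,d\omega .$$

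Put $\varphi=\pi\theta/2$ and $\lambda=\mu+\sqrt{L^2-\mu^2}\cot\varphi$. By (3), the map $F-\lambda\,\mathrm{Id}$ is Lipschitz with constant
$$\sqrt{L^2-2\lambda\mu+\lambda^2}=\sqrt{L^2-\mu^2}\big/\sin\varphi .$$
Write $q=\lambda p+(q-\lambda p)$. For the first part use $\operatorname{Re}(i\omega)^{-\theta}=|\omega|^{-\theta}\cos\varphi$, and for the second use the Cauchy–Schwarz inequality. This gives
$$\frac{B_K}{\Gamma(1+\theta)}\ge\Big(\lambda\cos\varphi-\frac{\sqrt{L^2-\mu^2}}{\sin\varphi}\Big)E=\big(\mu\cos\varphi-\sqrt{L^2-\mu^2}\sin\varphi\big)E=\beta LE .$$
Since $\Gamma(1+\theta)\ge3/4$, this proves (10).

The double integral in (11) has kernel $\mathbf 1_{[0,T]}$. Its transform is bounded by $\min\{T,2/|\omega|\}\le2T^{1-\theta}|\omega|^{-\theta}$, so Cauchy–Schwarz gives the first bound. The same argument with $p$ in place of $q$ gives the second, because $\iint_{\sigma<\tau}\langle p(\sigma),p(\tau)\rangle=\frac12\|z(T)-z_0\|^2$. ∎

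### B.2 Descent over a block of steps

Fix $\theta<\theta_*$ and put $\varepsilon=\beta/16$.

**Lemma 8.** *Assume (I) or (P), and let $c\le c_\theta$. Suppose that $\gamma_t\le cg_t$ and $g_t>(1-\varepsilon)g_a$ for all $a\le t<b$. Then*
$$\sum_{a\le t<b}\gamma_t<\frac{4\kappa g_a}{\mu\delta^2},\qquad\text{and}\qquad g_t\le5\kappa Q\,g_a\quad(a\le t\le b).$$

*Proof.* The second claim follows from the first and Lemma 5(ii). Suppose the first fails. Renumber so that $a=0$. By discarding steps and shortening the last remaining one, we may assume $T=4\kappa g_0/(\mu\delta^2)$ exactly.

Since $g_0-g(\sigma)\le\varepsilon g_0$, inequalities (8) and (10) give
$$\tfrac34\beta LE\le\varepsilon g_0T^\theta+2LD^2\sum\gamma_t^{1+\theta}.\tag{12}$$

We next bound $S$ in terms of $E$. Since $g_t=-\langle F(z_t),d_t\rangle$,
$$S\le-\int_0^T\langle F(z(\tau)),p(\tau)\rangle\,d\tau+\tfrac12LD^2\sum\gamma_t^2 .$$
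Split $F(z(\tau))=\int_0^\tau q+(F(z_0)-F(z^*))+F(z^*)$, and let $r=\|z_0-z^*\|$. The three parts contribute as follows.

- By (11), the first contributes at most $2LT^{1-\theta}E$.
- The second contributes at most $Lr\|z(T)-z_0\|\le Lr^2+LT^{1-\theta}E$, again by (11).
- The third contributes $\langle F(z^*),z_0-z(T)\rangle\le\langle F(z^*),z_0-z^*\rangle\le g_0r/\delta-\mu r^2$, by (3) and Lemma 5(iii).

The quantity $\langle F(z^*),z_0-z^*\rangle$ is nonnegative, so $r\le g_0/(\mu\delta)$. Hence
$$(L-\mu)r^2+g_0r/\delta\le\kappa g_0^2/(\mu\delta^2)=g_0T/4 .$$
Using (12) and $\gamma_t^2\le T^{1-\theta}\gamma_t^{1+\theta}$, we obtain
$$S\le\frac{g_0T}4+3LT^{1-\theta}E+\frac{LD^2}2\sum\gamma_t^2\le\frac{g_0T}2+\frac9\beta LD^2T^{1-\theta}\sum\gamma_t^{1+\theta}.\tag{13}$$

Let $\bar g=S/T$, so that $\bar g>\frac{15}{16}g_0$. By Jensen's inequality,
$$\sum\gamma_t^{1+\theta}\le c^\theta\sum\gamma_tg_t^\theta\le c^\theta T\bar g^{\,\theta}.$$
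Put $A=5\kappa/(\mu\delta^2)$. Then $T/\bar g\le A$ and $c\le A/N_\theta$. Dividing (13) by $S$ gives
$$1\le\frac8{15}+\frac9\beta LD^2c^\theta\Big(\frac T{\bar g}\Big)^{1-\theta}\le\frac8{15}+\frac{45\kappa Q}{\beta N_\theta^{\theta}}=\frac8{15}+\frac9{20}<1,$$
a contradiction. ∎

### B.3 Proof of Theorem 1

**Feasibility.** We have $c_\theta LD^2=5\kappa Q/N_\theta\le1/20$. In case (I), $F(z^*)$ is orthogonal to $\mathcal Z-\mathcal Z$. Hence $g_t=\langle F(z_t)-F(z^*),z_t-s_t\rangle\le LD^2$, and $cg_t<1$.

In case (P), both proposed step sequences are nonincreasing powers of two. By induction, every weight at step $t$ is an integer multiple of $\gamma_t$, so $\gamma_t\le\gamma_{\max}$. The start prescribed in (a) gives $g_0\le\langle F(z_0)-F(z'),z_0-s_0\rangle\le LD^2$. Thus $cg_0<1$, and the rounding loses at most a factor of two. Both rules in (a) therefore have $k(t)=t$.

**Part (a).** Let $t_0=0$, and let $t_{i+1}$ be the first $t>t_i$ with $g_t\le(1-\varepsilon)g_{t_i}$, or $\infty$ if there is none. For $t_i\le j<t_{i+1}$ we have $\min_{l\le j}g_l>(1-\varepsilon)g_{t_i}$. Each such step counted by $k$ therefore has $\gamma_j\ge\frac{15}{32}cg_{t_i}$. By Lemma 8, there are at most $n=128\kappa/(15c\mu\delta^2)$ of them.

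For $t_i\le t<t_{i+1}$, it follows that $k(t)\le(i+1)n$ and
$$g_t\le5\kappa Q(1-\varepsilon)^ig_0\le6\kappa Q\,g_0\,e^{-\varepsilon(i+1)}\le6\kappa Q\,g_0\,e^{-\varepsilon k(t)/n}.$$
Since $\varepsilon/n\ge\rho$, this proves (a).

**Part (b).** Take $c=c_\theta$, and note that $\frac1{t+2}\le\gamma_t\le\frac2{t+2}$. Call step $j$ *large* if $\gamma_j>cg_j$. Suppose that none of the steps $a,\dots,t-1$ is large. Split them into blocks as in part (a) and sum the bounds of Lemma 8:
$$\log\frac{t+2}{a+2}\le\sum_{a\le j<t}\gamma_j\le\frac{4\kappa g_a}{\varepsilon\mu\delta^2},\qquad g_t\le5\kappa Q\,g_a.\tag{14}$$
In particular, there are infinitely many large steps.

Given $t$, let $a-1$ be the last large step before $t$. Then $a\to\infty$ as $t\to\infty$. By Lemma 5(ii),
$$g_a\le(1/c+LD^2)\gamma_{a-1}\le\frac{2.1}{c(a+1)} .$$
Now (14) gives $t/a\to1$, and so $\limsup_t t\,g_t\le10.5\,\kappa Q/c$. ∎

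## C Proof of Theorem 2

**The instance.** Let
$$M_{12}=30,\quad M_{14}=10,\quad M_{23}=40,\quad M_{24}=6,\quad M_{34}=31 .$$
Extend $M$ by skew-symmetry and by $M_{i+3,j+3}=M_{ij}$, with indices modulo 9. All other entries are zero. Since $F(x,x)=(\mu x+Mx,\mu x+Mx)$, the iterates satisfy $x_t=y_t$, and it suffices to follow one block.

Write $x=w/W$ with unnormalized weights $w\ge0$ and $W=\sum_iw_i$. Put
$$R_i(w)=W\langle\mu x+Mx,e_i-x\rangle=(Mw)_i+\mu\big(w_i-\|w\|^2/W\big).$$
A FW step towards $e_i$ adds $\gamma W/(1-\gamma)$ to $w_i$. We call this move "add $i$" and give it the score $-R_i$. An away step from an active $e_i$ subtracts $\gamma W/(1+\gamma)$ from $w_i$. We call this move "remove $i$" and give it the score $R_i$. SP-AFW makes an available move of highest score.

**The path for $\mu=0$.** Consider the polygonal path through the following points, on which $w_5=\dots=w_9=0$.

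| Point | $(w_1,w_2,w_3,w_4)$ | $R_1$ | $R_2$ | $R_3$ | $R_4$ | $R_5$ | Next move |
|---|---|---|---|---|---|---|---|
| $P_0$ | $(4,0,0,0)$ | 0 | −120 | 0 | −40 | 0 | add 2 |
| $P_1$ | $(4,3,0,0)$ | 90 | −120 | −120 | −58 | 0 | add 3 |
| $P_2$ | $(4,3,2,0)$ | 90 | −40 | −120 | −120 | 0 | add 4 |
| $P_3$ | $(4,3,2,3)$ | 120 | −22 | −27 | −120 | −90 | remove 1 |
| $P_4$ | $(0,3,2,3)$ | 120 | 98 | −27 | −80 | −90 | remove 2 |
| $P_5$ | $(0,0,2,3)$ | 30 | 98 | 93 | −62 | −90 | remove 3 |
| $P_6$ | $(0,0,0,3)$ | 30 | 18 | 93 | 0 | −90 | |

The remaining values are $R_6=0$, $R_7=10(w_1-w_4)$, $R_8=6w_1$ and $R_9=31w_1$. Adding one of these four atoms has score at most 30.

Scores are affine on each segment, so they can be compared at the endpoints. On each closed segment, the listed move strictly beats every other move available on that segment. The only exceptions are at $P_1$, $P_2$ and $P_3$, where the incoming and outgoing moves tie. At these points the outgoing score minus the incoming score is $R_2-R_3$, $R_3-R_4$ and $R_1+R_4$, respectively. Each difference increases along both adjacent segments, with slope 40, 31 and 10, respectively.

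**Perturbation.** Let $\mu$ and $\bar\gamma$ be small. Near the path, $R$ and its derivative differ from $Mw$ and $M$ by $O(\mu)$, and one step changes $w$ by $O(\bar\gamma)$. The strict comparisons and the signs of the three slopes therefore persist in a fixed neighborhood of each segment.

Starting at $P_0$, the algorithm adds 2 until $R_2-R_3$ changes sign, which happens within $O(\mu+\bar\gamma)$ of $P_1$. This difference then keeps increasing, so the algorithm adds 3 and moves parallel to the second segment. The same argument applies at $P_2$ and $P_3$. Each of the three removals is repeated until the weight concerned is exactly zero.

The iterate thus stays within $O(\mu+\bar\gamma)$ of the path. If it completes the sixth move, then $x=e_4$ exactly. We then rescale $w$ and shift all indices by 3, which returns us to $P_0$. No error accumulates from one round to the next.

On the path, some "add" move always has score at least 90, and $W\le12$. Each block therefore contributes at least $7.5-O(\mu+\bar\gamma)$ to the FW gap. For small $\mu$ and $\bar\gamma$ we get $g_t^{\rm FW}\ge14$.

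**Large step constants.** Consider
$$\mathcal X=\mathcal Y=[-D/\sqrt8,\,D/\sqrt8],\qquad\mathcal L(x,y)=\tfrac L2(x^2-y^2).\tag{15}$$
At a corner, the FW and pairwise gaps both equal $LD^2/2$. If $c\ge2/(LD^2)$, then SP-FW and SP-AFW started at a corner take full steps between opposite corners forever.

Now let $\mu$ be as above, let $D=2$, and let $\delta$ be the pyramidal width of $\Delta_9$. Choose $L$ so large that it is a Lipschitz constant for the first instance and that $2g^{\rm PFW}/(LD^2)\le\bar\gamma$ everywhere on that instance. Both instances satisfy the assumptions with these parameters. The first defeats every $c\le2/(LD^2)$, and (15) defeats every larger $c$. ∎

## D Proof of Theorem 3

Write $\theta=\theta_*$. The symbols $\asymp$ and $\lesssim$ hide positive factors depending only on $\kappa$.

**A periodic sequence.** Fix an integer $N\ge2$ and a scale $\zeta>0$, and put $\gamma=1/(2N)$. We work in $\mathbb C^{N-1}$ with the real inner product $\operatorname{Re}\sum_ja_j\bar b_j$. For $1\le j<N$, let
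$$\omega_j=2\pi j/N,\qquad 1-e^{-i\omega_j}=\lambda_je^{i\phi_j},\qquad\lambda_j=2\sin(\omega_j/2),\qquad\phi_j=(\pi-\omega_j)/2 .$$
Let $H$ be the diagonal map with entries $Le^{i(\theta-1)\phi_j}$. These entries have modulus $L$ and real part at least $L\sin(\pi\theta/2)=\mu$. Define $N$-periodic sequences by
$$(d_t)_j=\frac{\zeta\lambda_j^{(\theta-1)/2}}{\sqrt{NL}}e^{i\omega_jt},\qquad(x_t)_j=\frac{\gamma\,(d_t)_j}{e^{i\omega_j}-1},\qquad s_t=x_t+d_t .$$
Then $x_{t+1}=(1-\gamma)x_t+\gamma s_t$, and each of the three sequences has mean zero. By periodicity, $x_t\in\operatorname{conv}\{s_0,\dots,s_{N-1}\}$.

**The oracle returns $s_t$.** Put
$$P(m)=\langle Hx_0,d_m\rangle=\frac{\gamma\zeta^2}N\operatorname{Re}\sum_j\frac{(1-e^{-i\omega_j})^{\theta-1}}{e^{i\omega_j}-1}e^{-i\omega_jm}.$$
For $|\xi|\le1$ we have the absolutely convergent expansion $(1-\xi)^\theta=1-\sum_{n\ge1}b_n\xi^n$, with all $b_n>0$. Its value at $\xi=1$ is zero, so the term $j=0$ may be added to the next sum. For $0<m<N$,
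$$P(m+1)-2P(m)+P(m-1)=\frac{\gamma\zeta^2}N\operatorname{Re}\sum_j(1-e^{-i\omega_j})^\theta e^{-i\omega_jm}=-\gamma\zeta^2\sum_{n:\,N\mid n+m}b_n<0 .$$
Thus $f(m)=P(m)-P(0)$ is strictly concave on $\{0,\dots,N\}$ and vanishes at both ends. It is therefore positive in between, and
$$f(m)\ge\frac{\min\{m,N-m\}}N\max f .$$

Since $P$ has mean zero, $|P|\le\max f$. Also,
$$\langle Hx_0,x_m-x_0\rangle=\gamma\sum_{0\le i<m}P(i)=-\gamma\sum_{m\le i<N}P(i).$$
Its absolute value is therefore at most $\gamma Nf(m)=f(m)/2$. Hence
$$\langle Hx_0,s_m-s_0\rangle\ge f(m)/2>0\qquad(0<m<N).\tag{16}$$

Let $G=-P(0)=\langle Hx_0,x_0-s_0\rangle$, which is also the mean of $f$. Averaging (16) over a period gives $\langle Hx_0,s_0\rangle\le-G/2$. Put $r=G/(4\|Hx_0\|)$, and let $\mathcal X$ be the convex hull of the points $s_t$ and the ball of radius $r$ around $0$. On that ball, $\langle Hx_0,\cdot\rangle\ge-G/4$. So $s_0$ is the unique minimizer of $\langle Hx_0,\cdot\rangle$ over $\mathcal X$.

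The isometry $\operatorname{diag}(e^{i\omega_j})$ commutes with $H$, preserves $\mathcal X$ and advances $t$ by one. Hence $s_t$ is the unique minimizer of $\langle Hx_t,\cdot\rangle$ for every $t$.

**The saddle function.** Write the real-linear map $H$ as $H_1+H_2$, with $H_1\succeq\mu\,\mathrm{Id}$ symmetric and $H_2$ skew-symmetric. On $\mathcal X\times\mathcal X$, let
$$\mathcal L(x,y)=\tfrac12\langle x,H_1x\rangle+\langle x,H_2y\rangle-\tfrac12\langle y,H_1y\rangle .$$
Then $F(x,x)=(Hx,Hx)$ and $F(x,-x)=(H^\top x,-H^\top x)$. So (3) holds, and $z^*=0$. The points $(x_t,x_t)$ form an orbit of SP-FW with constant step $\gamma$ and constant gap $2G$.

**Sizes.** We have $\lambda_j\asymp\min\{j,N-j\}/N$, and $\cos(\theta\phi_j)\ge\cos(\pi\theta/2)>0$. Therefore
$$G=\frac{\gamma\zeta^2}N\sum_j\lambda_j^{\theta-2}\cos(\theta\phi_j)\asymp\zeta^2N^{-\theta},$$
$$\|d_t\|^2=\frac{\zeta^2}{NL}\sum_j\lambda_j^{\theta-1}\asymp\frac{\zeta^2}L,\qquad L^2\|x_t\|^2=\|Hx_t\|^2=\frac{L\gamma^2\zeta^2}N\sum_j\lambda_j^{\theta-3}\asymp L\zeta^2N^{-\theta}.$$
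It follows that $r^2\asymp\zeta^2N^{-\theta}/L$ and $\operatorname{diam}(\mathcal Z)^2\lesssim\zeta^2/L$.

Given $c$, choose $\zeta$ so that $\gamma=2cG$. The orbit then follows the rule $\gamma_t=cg_t$, and $\zeta^2\asymp N^{\theta-1}/c$. For some $c_1>0$ depending only on $\kappa$,
$$r^2\ge\frac{c_1}{cLN},\qquad\operatorname{diam}(\mathcal Z)^2\lesssim\frac{N^{\theta-1}}{cL}.$$

**Choice of instance.** Take $C_\kappa$ large. In particular, $Q\ge C_\kappa$ then implies $D\ge\sqrt8\,\delta$.

First suppose that $8c\mu\delta^2>C_\kappa Q^{-1/\theta}$, and let $N=\lfloor c_1/(cL\delta^2)\rfloor$. If $N\ge2$, the instance above has $r\ge\delta$ and
$$\operatorname{diam}(\mathcal Z)^2\lesssim\delta^2(cL\delta^2)^{-\theta}\lesssim C_\kappa^{-\theta}D^2 .$$
Its diameter is thus at most $D$. If $N<2$, then $cL\delta^2>c_1/2$. Hence $cLD^2\ge2$, and we use (15). In both cases $g_t=g_0>0$ for all $t$.

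Now suppose that $8c\mu\delta^2\le C_\kappa Q^{-1/\theta}$, a number less than 1. Take $\mathcal L=\frac\mu2(x^2-y^2)$ on $[-\delta,\delta]^2$, starting at $(\delta,\delta)$. Then $y_t=x_t$, $g_t=2\mu x_t(\delta+x_t)$ and $x_{t+1}\ge(1-8c\mu\delta^2)x_t>0$. Hence $g_t\ge\frac12g_0(1-8c\mu\delta^2)^t$. ∎

The periodic orbits have constant step $\gamma=1/(2N)$ and gap $2G\gtrsim L\operatorname{diam}(\mathcal Z)^2\gamma^{\theta_*}$. Letting $b\to\infty$ and then $N\to\infty$ shows that (6) fails for any larger exponent, whatever the $\kappa$-dependent constants.

## E Proof of Theorem 4

For both prescribed schedules $\gamma_0=1$, so Lemma 5(ii) gives $g_t\le LD^2$ for all $t\ge1$.

**Part (a).** Take $\theta=\theta_*$ and the power kernel. Then $B_K\ge0$ by (10). Since $\int_0^1K=1$ and $K(1)=\theta$, inequality (9) gives (6).

Now let $\gamma_t=2/(t+2)$, $U_a=\sum_{t\ge a}\gamma_tg_t$ and $V=32LD^2/\theta^2$. We have $\sum_{t\ge a}\gamma_t^{1+\theta}\le4(a+1)^{-\theta}/\theta$, so (6) gives
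$$\theta U_a\le g_a+\tfrac14\theta V(a+1)^{-\theta}.\tag{17}$$
We claim that $U_a\le V(a+1)^{-\theta}$ for $a\ge1$. For $a=1$ this follows from (17) and $g_1\le LD^2$. If it holds for $a$, then (17) gives
$$U_{a+1}=U_a-\gamma_ag_a\le(1-\theta\gamma_a)U_a+\frac{\theta\gamma_aV}{4(a+1)^\theta}\le\frac V{(a+1)^\theta}\Big(1-\frac{3\theta}{2(a+2)}\Big).$$
The right side is at most $V(a+2)^{-\theta}$, because $\big(\frac{a+1}{a+2}\big)^\theta\ge1-\frac\theta{a+1}\ge1-\frac{3\theta}{2(a+2)}$. This proves the claim.

With $a=\lceil t/2\rceil$ we have $\sum_{k=a}^t\gamma_k\ge2/3$. Hence $\min_{k\le t}g_k\le\frac32U_a\le3Vt^{-\theta}$.

**Part (b).** Consider a block of steps starting at $a\ge1$, all of size at most $\eta\le1$. Take $K(u)=1/(u+\eta)$, for which $e_K\le LD^2T$. Split $K(u)\mathbf 1_{u>0}$ into its even and odd parts.

By (7) and monotonicity, the even part contributes to $B_K$ the amount
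$$\frac12\int_0^\infty K''(m)\int_{\mathbb R}\big\langle F(z(\tau+m))-F(z(\tau)),\,z(\tau+m)-z(\tau)\big\rangle\,d\tau\,dm\ge0 .$$

The odd part can be truncated to $[-T,T]$. Since $K$ is decreasing, the integrals over successive half-periods of the sine alternate in sign and decrease in size. The Fourier transform of the odd part therefore has modulus
$$\Big|\int_0^TK(u)\sin(\omega u)\,du\Big|\le\int_0^{\pi/|\omega|}K(u)\,|\omega|u\,du\le\pi .$$
Hence $B_K\ge-\pi\|q\|_{L^2}\|p\|_{L^2}\ge-\pi LD^2T$.

Combining this with (9), for the second value of $\Lambda$, gives
$$e^{-1}\log\Big(1+\frac1{2\eta}\Big)S\le g_a\log\Big(1+\frac1\eta\Big)+(1+\pi)LD^2T .$$
Since $\log(1+1/\eta)\le2\log(1+1/(2\eta))$ and $g_a\le LD^2$, the smallest gap in the block is at most
$$\frac ST\le LD^2\Big(\frac{2e}T+\frac{(1+\pi)e}{\log(1+1/(2\eta))}\Big).$$

For $t\ge16$, apply this to the steps $\lceil\sqrt t\,\rceil,\dots,t-1$. There we can take $\eta=2/\sqrt t$, and $T\ge\frac12\log t-1$. The resulting bound is $O(LD^2/\log t)$. For $2\le t<16$, use $g_1\le LD^2$. ∎
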